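\documentclass[a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\ball}{\mathsf{Ball}}

\title[Ball packings by orthogonal projection]{Ball Packings from Root Systems of Level 2\\ by Orthogonal Projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Maxwell (1982) showed that the space-like weights of a Lorentzian Coxeter group give a ball packing exactly when its Coxeter graph has level~$2$. Chen (2014) extended this to based root systems, whose simple roots may be linearly dependent, and stated the result in terms of the extreme rays of the Tits cone. We give a short proof of Chen's theorem, both for weights and for extreme rays. It rests on the orthogonal projection onto the span of one facet of the positive cone. Projecting a simple root shows that the space is Lorentzian, and projecting a weight shows that the balls do not overlap.
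\end{abstract}

\maketitle

\section{Introduction}

The packings in the title go back to Boyd~\cite{Boy}, who obtained relatives of the Apollonian packing by repeatedly inverting a finite configuration of balls.

Maxwell~\cite{Max} recognised these balls as the space-like weights of a Coxeter group acting on a Lorentz space. He found that they form a packing exactly when the Coxeter graph has level~$2$: removing two vertices always leaves a graph of finite or affine type, while removing one does not always do so. Chen and Labb\'e~\cite{CL} later related the packings to limit roots and completed the list of such graphs.

In both works the simple roots form a basis. Chen~\cite{Che} removed this restriction. He defined the level of a based root system through the faces of its positive cone, and obtained the following result.

\begin{theorem}[{\cite[Theorems 1.1 and 3.9]{Che}}]\label{thm:main}
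For a non-degenerate based root system, the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The root system has level~$2$.
\item It is Lorentzian, and its space-like weights correspond to a ball packing.
\end{enumerate}
If the root system is irreducible, they are also equivalent to the following, and the two packings coincide.
\begin{enumerate}[label=\textup{(\alph*)},start=3]
\item It is Lorentzian, and the space-like extreme rays of its Tits cone correspond to a ball packing.
\end{enumerate}
\end{theorem}

Two conventions implicit in~\cite{Che} are made explicit here. First, a packing contains at least one ball. Second, the Tits cone is taken to be pointed in~\cite[\S2.5]{Che}, and for a Lorentzian root system this amounts to irreducibility. In the reducible case there are no extreme rays at all; see Section~\ref{ssec:remarks}.

The proof in~\cite{Che}, which is modelled on Maxwell's, has several stages. A lemma on the visible faces of a polytope is derived from the Bajm\'oczy--B\'ar\'any generalisation of Radon's theorem~\cite{BB}. The signature is determined by separate arguments in levels $1$ and~$2$. The fundamental weights are shown to be disjoint by distinguishing their causal types, and an induction carries this over to all weights. Finally, extreme rays are identified through Dyer's description of the faces of the Tits cone~\cite{Dye}.

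Our proof of (a)$\Rightarrow$(b) replaces all but the last of these stages by Lemma~\ref{lem:one} and Proposition~\ref{prop:key}. In level~$2$, a time-like facet of the positive cone contains a solid light cone $\cL_I$ of its own span. If $\omega_I$ is the fundamental weight orthogonal to this facet, we show directly that
\[
\text{every weight other than }\omega_I\text{ lies in }-\cL_I-\RR_{\ge0}\,\omega_I .
\]
The packing property can be read off from this inclusion. No Radon-type theorem, induction or distinction of causal types is needed for it. The passage to extreme rays takes one further lemma, which also gives the converse in level $\ge3$, where a space-like weight need not be extreme.

Several ingredients come from earlier work. The conclusion of Lemma~\ref{lem:one} is known~\cite[Proposition~3.4]{Che}, and our proof adapts the connectedness argument used for simplices in~\cite[\S6.8]{Hum}. Projections of a simple root and of a weight, the latter after shortening in a coset, occur at the ends of the proofs of~\cite[Proposition~3.5 and Theorem~3.8]{Che}. There they are applied after the signature and, for the weight, the sign of the inner product have been found by other means. Our observation is that the projections yield these two facts as well. Geometrically, we pass to the link of a vertex, as Marquis~\cite{Mar} does for $2$-perfect Coxeter polytopes. A related picture of the Tits cone, as a ball with tangent cones attached, is given for polyhedral circle packings in~\cite{Ahm}.

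Section~\ref{sec:prelim} collects the definitions and the classical facts we use, none of which involves the level. Section~\ref{sec:proof} contains the proof. We do not revisit the results of~\cite{Che} on limit roots or on classification.

\section{Root systems, level and balls}\label{sec:prelim}

\subsection{Lorentz space}

Let $\cB$ be a symmetric bilinear form on a finite-dimensional real vector space~$V$. A non-zero vector $x$ is \emph{space-like}, \emph{light-like} or \emph{time-like} according as $\cB(x,x)$ is positive, zero or negative. A subspace is \emph{time-like} if it contains a time-like vector.

We call $V$ a \emph{Lorentz space} if $\cB$ is positive definite on $z^\perp$ for some, and then every, time-like vector~$z$. In that case the vectors with $\cB(x,x)\le0$ form two closed convex cones $\pm\cL$, the \emph{solid light cones}. The one containing $z$ is
\[
\cL=\{x\in V\mid \cB(x,x)\le0,\ \cB(x,z)\le0\}.
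\]
It is the closure of the set of its time-like vectors, and it is self-dual:
\begin{equation}\label{eq:dual}
x\in\cL\iff \cB(x,y)\le0\ \text{ for all } y\in\cL .
\end{equation}
Reflections in space-like vectors preserve $\cL$. A non-zero vector $x$ of a Lorentz space is space-like if and only if $x^\perp$ is time-like.

\subsection{Based root systems}

A \emph{based root system} is given by a finite set $\Delta$ of \emph{simple roots}, spanning $V$, such that
\begin{enumerate}
\item $\cB(\alpha,\alpha)=1$ for $\alpha\in\Delta$;
\item for distinct $\alpha,\beta\in\Delta$, either $\cB(\alpha,\beta)\le-1$ or $\cB(\alpha,\beta)=-\cos(\pi/k)$ with an integer $k\ge2$;
\item no non-trivial non-negative combination of $\Delta$ vanishes.
\end{enumerate}
In particular $\cB(\alpha,\beta)\le0$ for $\alpha\neq\beta$, and the \emph{positive cone} $\cC=\Cone(\Delta)$ is polyhedral and \emph{pointed}, that is, it contains no line. The root system is \emph{Lorentzian} if $V$ is a Lorentz space, and \emph{irreducible} if $\Delta$ is not the union of two non-empty orthogonal subsets.

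From now on $\cB$ is non-degenerate on $V$, though possibly not on subspaces. The only other root systems admitted in~\cite{Che} are the affine ones, which satisfy none of (a), (b), (c).

The reflections $s_\alpha(x)=x-2\cB(x,\alpha)\alpha$, for $\alpha\in\Delta$, form the set $S$ of generators of a Coxeter group $W$, with length function $\ell$. We use two classical facts; see \cite[Theorems 5.4 and 6.4]{Hum}, and \cite{Vin} or \cite[\S\S1.3--1.5]{Dye} for the passage to dependent simple roots.
\begin{enumerate}[label=(W\arabic*)]
\item For $w\in W$ and $\alpha\in\Delta$, the root $w^{-1}(\alpha)$ lies in $\cC$ if $\ell(s_\alpha w)>\ell(w)$, and in $-\cC$ otherwise.
\item If $\cB$ is positive definite on the span of some simple roots, then their reflections generate a finite group.
\end{enumerate}

\subsection{Level, weights and the Tits cone}

Each face $F$ of $\cC$ equals $\Cone(\Delta_I)$, where $\Delta_I=\Delta\cap F$ and $I\subseteq S$ is the corresponding set of reflections. We put $V_I=\Span(\Delta_I)$ and $W_I=\langle I\rangle$, and call $F$ \emph{time-like} if $V_I$ is. Thus $F$ fails to be time-like exactly when $\Delta_I$ is of finite or affine type.

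\begin{definition}[\cite{Che}]
The \emph{level} of the root system is the least $l\ge0$ such that no face of $\cC$ of codimension $l$ is time-like.
\end{definition}

For each facet $\Cone(\Delta_I)$ of $\cC$, fix a \emph{fundamental weight} $\omega_I$ with
\[
\cB(\omega_I,\beta)=0\quad(\beta\in\Delta_I),\qquad \cB(\omega_I,\alpha)>0\quad(\alpha\in\Delta\setminus\Delta_I).
\]
It is unique up to a positive factor, which plays no role, and $\omega_I^\perp=V_I$. The set $\Delta^*$ of fundamental weights generates the dual cone $\cC^*$. The elements of $\Omega=W(\Delta^*)$ are the \emph{weights}. The \emph{Tits cone} $\cT=\bigcup_{w\in W}w(\cC^*)$ is convex~\cite{Vin}, so $\cT=\Cone(\Omega)$.

For a weight $\omega=w(\omega_J)$ we have $\cB(\omega,\alpha)=\cB(\omega_J,w^{-1}(\alpha))$. Hence (W1) gives the sign rule
\begin{equation}\label{eq:sign}
\cB(\omega,\alpha)\ge0\ \text{ if }\ \ell(s_\alpha w)>\ell(w),\qquad
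\cB(\omega,\alpha)\le0\ \text{ otherwise.}
\end{equation}

\subsection{Time orientation and balls}

The following use of the Perron--Frobenius theorem is standard; compare~\cite{Vin}.

\begin{lemma}\label{lem:perron}
Every time-like face $F$ of $\cC$ contains a time-like vector $z$ with $\cB(z,\alpha)\le0$ for all $\alpha\in\Delta$. If $F=\cC$ and the root system is irreducible, then $z$ can be taken to be a combination of all the simple roots with positive coefficients.
\end{lemma}

\begin{proof}
Let $F=\Cone(\Delta_I)$. The least eigenvalue $\lambda$ of the Gram matrix $G$ of $\Delta_I$ is negative. The matrix $\mathrm{Id}-G$ has non-negative entries, so by the Perron--Frobenius theorem $G$ has a non-negative eigenvector $(c_\beta)$ for $\lambda$, positive in the irreducible case. Put $z=\sum_{\beta\in\Delta_I}c_\beta\beta$. Then $\cB(z,z)=\lambda\sum c_\beta^2<0$ and $\cB(z,\beta)=\lambda c_\beta\le0$ for $\beta\in\Delta_I$. For $\alpha\notin\Delta_I$, each term of $\cB(z,\alpha)$ is $\le 0$.
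\end{proof}

Suppose that the root system is Lorentzian. By the lemma with $F=\cC$, all vectors of $\cC$ with $\cB(x,x)\le0$ lie in the same solid light cone. We denote this cone by $\cL$. It is the future cone of~\cite{Che}, and it is preserved by $W$.

The rays $\hat\xi$ of the light-like vectors $\xi\in\cL$ form a sphere. A space-like vector $x$, or its ray, corresponds to the spherical cap
\[
\ball(x)=\{\hat\xi\mid \cB(\xi,x)\le0\},
\]
whose interior is given by $\cB(\xi,x)<0$. Stereographic projection turns caps into Euclidean balls, half-spaces or complements of balls. Two balls \emph{overlap} if their interiors meet. A \emph{ball packing} is a non-empty family of balls, no two of which overlap.

\section{Proof of the theorem}\label{sec:proof}

\subsection{Faces of level 1 and root systems of level 2}

\begin{lemma}\label{lem:one}
Let $F=\Cone(\Delta_I)$ be a time-like face of $\cC$ with no time-like proper face. Then $V_I$ is a Lorentz space, and $F$ contains one of its solid light cones, denoted $\cL_I$. Moreover,
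\begin{equation}\label{eq:link}
p\in V_I\ \text{ and }\ \cB(p,\beta)\le0\ \text{ for all }\beta\in\Delta_I\quad\Longrightarrow\quad p\in\cL_I .
\end{equation}
\end{lemma}

\begin{proof}
Take a time-like $z\in F$ by Lemma~\ref{lem:perron}. Let $x\in V_I$ be time-like with $\cB(x,z)\le0$. Every point of the segment $[z,x]$ is time-like, so the segment avoids the proper faces of $F$. These make up the boundary of $F$ in $V_I$, and therefore $x\in F$.

If a non-zero $v\in V_I\cap z^\perp$ had $\cB(v,v)\le0$, this would apply to every point $x$ of the line $z+\RR v$. But $F$ contains no line. So $V_I$ is a Lorentz space, and the closed cone $F$ contains the solid light cone $\cL_I$ of $V_I$ in which $z$ lies.

A vector $p$ as in \eqref{eq:link} satisfies $\cB(p,\cdot)\le0$ on $F\supseteq\cL_I$, so $p\in\cL_I$ by \eqref{eq:dual}.
\end{proof}

In level~$2$ there is a time-like facet, and the lemma applies to every such facet.

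\begin{proposition}\label{prop:key}
Let the root system have level~$2$, and let $\Cone(\Delta_I)$ be a time-like facet of $\cC$. Then $\omega_I$ is space-like, $V$ is a Lorentz space, and every weight $\omega\neq\omega_I$ has the form
\begin{equation}\label{eq:key}
\omega=-p-a\,\omega_I\qquad\text{with } p\in\cL_I \text{ and } a\ge0 .
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:one}, $V_I$ is a Lorentz space. In particular it is non-degenerate, so $V$ is the orthogonal direct sum $V_I\oplus\RR\omega_I$.

Decompose a simple root $\alpha\notin\Delta_I$ as $\alpha=q+c\,\omega_I$ with $q\in V_I$. For $\beta\in\Delta_I$ we have $\cB(q,\beta)=\cB(\alpha,\beta)\le0$, so $q\in\cL_I$ by \eqref{eq:link}. Thus
\[
1=\cB(q,q)+c^2\,\cB(\omega_I,\omega_I)\le c^2\,\cB(\omega_I,\omega_I).
\]
Hence $\omega_I$ is space-like and $V$ is a Lorentz space.

Now let $\omega=w(\omega_J)\ne\omega_I$ be a weight, and write $\omega=-p-a\,\omega_I$ with $p\in V_I$ and $a\in\RR$. Since $W_I$ fixes $\omega_I$ and preserves $\cL_I$, we may assume that $w$ is shortest in its coset $W_Iw$. Then \eqref{eq:sign} gives $\cB(p,\beta)=-\cB(\omega,\beta)\le0$ for $\beta\in\Delta_I$. So $p\in\cL_I\subseteq\Cone(\Delta_I)$ by \eqref{eq:link}.

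Suppose that $a<0$. For every simple root $\alpha\notin\Delta_I$ we have $\cB(p,\alpha)\le0$, and hence
\[
\cB(\omega,\alpha)=-\cB(p,\alpha)-a\,\cB(\omega_I,\alpha)>0 .
\]
By \eqref{eq:sign}, no reflection of $S\setminus I$ shortens $w$ on the left, and by the choice of $w$ no reflection of $I$ does. So $w$ is the identity and $\omega=\omega_J$. The last display now says that $\Delta_J\subseteq\Delta_I$. As both sets generate facets, $J=I$, contrary to $\omega\neq\omega_I$.
\end{proof}

\subsection{Ball packings}

\begin{proof}[Proof of \textup{(a)$\Rightarrow$(b)}]
By Proposition~\ref{prop:key}, $V$ is a Lorentz space and there is a space-like weight. Consider two distinct space-like weights. After acting by $W$, one of them is a fundamental weight $\omega_I$. Then $V_I=\omega_I^\perp$ is time-like, so the other weight $\omega$ has the form \eqref{eq:key}. Note that $p\in\cL$, because $p\in\cC$ and $\cB(p,p)\le0$. If $\hat\xi$ is interior to $\ball(\omega_I)$, then by \eqref{eq:dual}
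\[
\cB(\xi,\omega)=-\cB(\xi,p)-a\,\cB(\xi,\omega_I)\ge0,
\]
so $\hat\xi$ is not interior to $\ball(\omega)$.
\end{proof}

For the converse we use the fact that two hemispheres overlap unless they are opposite:
\begin{itemize}
\item[$(*)$] \emph{If $z\in\cL$ is time-like, then linearly independent vectors $x,y\in z^\perp$ are space-like, and their balls are distinct and overlap.}
\end{itemize}
Indeed, $z^\perp$ is Euclidean, and the light-like rays of $\cL$ are spanned by the vectors $z+u$ with $u\in z^\perp$ and $\cB(u,u)=-\cB(z,z)$. By independence, we can choose $u$ so that $\cB(u,x)$ and $\cB(u,y)$ have any prescribed signs.

\begin{proof}[Proof of \textup{(b)$\Rightarrow$(a)}]
The level is not $0$, since $V$ is time-like. It is not $1$, since then no $\omega_I^\perp$ would be time-like and no weight would be space-like. If the level is at least $3$, some face of codimension~$2$ contains a time-like vector $z$, by Lemma~\ref{lem:perron}. The two facets containing this face give linearly independent weights $\omega_I,\omega_J\in z^\perp$. Their balls overlap by $(*)$.
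\end{proof}

\subsection{Extreme rays of the Tits cone}

The faces of Tits cones are described in general in~\cite[\S10]{Dye} and~\cite[\S3.4]{Mok}. We need only the following elementary piece of that theory.

\begin{lemma}\label{lem:face}
Let $z\in\cC$ satisfy $\cB(z,\alpha)\le0$ for all $\alpha\in\Delta$, and let $W_z$ be generated by the reflections of $S$ that fix $z$. Then $\cB(z,\omega)\ge0$ for every weight $\omega$, with equality only if $\omega\in W_z(\Delta^*\cap z^\perp)$.
\end{lemma}

\begin{proof}
The claim holds for fundamental weights, because $z\in\cC$. Suppose it holds for $\omega=w(\omega_J)$, and let $\ell(s_\alpha w)>\ell(w)$. By \eqref{eq:sign},
\[
\cB(z,s_\alpha(\omega))=\cB(z,\omega)-2\,\cB(z,\alpha)\,\cB(\omega,\alpha)\ge\cB(z,\omega)\ge0 .
\]
If the left side vanishes, then $\cB(z,\omega)=0$ and $s_\alpha$ fixes $z$ or $\omega$. In either case $s_\alpha(\omega)\in W_z(\Delta^*\cap z^\perp)$. Induction on the length finishes the proof.
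\end{proof}

In the rest of this subsection the root system is irreducible and Lorentzian. Lemma~\ref{lem:perron} with $F=\cC$ gives a vector $z_0$ in the interior of $\cC$, which is therefore orthogonal to no fundamental weight. By Lemma~\ref{lem:face}, $\cB(z_0,\cdot)$ is positive on $\Omega$. In particular, $\cT$ is pointed. Also, every extreme ray of $\cT=\Cone(\Omega)$ is spanned by a weight.

\begin{proof}[Proof of \textup{(a)$\Rightarrow$(c)}]
In view of (b), it suffices to show that every space-like weight spans an extreme ray. We may take this weight to be some $\omega_I$. Suppose that $\omega_I=c\,\omega_I+y$, where $y$ is a non-negative combination of other weights. By \eqref{eq:key} we have $\cB(y,\omega_I)\le0$, so $c\ge1$. Pairing the relation $(c-1)\omega_I+y=0$ with $z_0$ shows that all coefficients in $y$ vanish. Hence $\omega_I$ spans an extreme ray, and the packings in (b) and (c) coincide.
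\end{proof}

\begin{proof}[Proof of \textup{(c)$\Rightarrow$(a)}]
Levels $0$ and $1$ are excluded as before. If the level is at least $3$, apply Lemma~\ref{lem:perron} to a time-like face of codimension~$2$, obtaining a vector $z$. Since $z^\perp$ is Euclidean, $W_z$ is finite by (W2). So by Lemma~\ref{lem:face}, $\cT\cap z^\perp$ is a face of $\cT$ generated by finitely many weights. This polyhedral cone is pointed, and it has dimension at least $2$ because it contains two linearly independent fundamental weights. It therefore has two linearly independent extreme rays. They are extreme rays of $\cT$, and by $(*)$ they are space-like with overlapping balls.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Remarks and discussion}\label{ssec:remarks}

Maxwell and Chen deduce the packing theorem from a statement about all weights, space-like or not. We did not need that statement, but it follows quickly. For linearly independent vectors, the two inequalities below express their notion of \emph{disjointness}.

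\begin{corollary}[{compare \cite[Theorem 1.9]{Max} and \cite[Theorem 3.8]{Che}}]
The root system has level $1$ or $2$ if and only if it is Lorentzian and any two distinct weights satisfy
\[
\cB(\omega,\omega')\le0\qquad\text{and}\qquad \cB(\omega,\omega')^2\ge\cB(\omega,\omega)\,\cB(\omega',\omega').
\]
\end{corollary}

\begin{proof}
In level $1$ or $2$, $V$ is a Lorentz space by Lemma~\ref{lem:one} with $F=\cC$, or by Proposition~\ref{prop:key}. If one of the two weights is space-like, the level is $2$ and we may take $\omega'=\omega_I$. Then \eqref{eq:key} gives
\[
\cB(\omega,\omega_I)=-a\,\cB(\omega_I,\omega_I)\qquad\text{and}\qquad \cB(\omega,\omega)\le a^2\,\cB(\omega_I,\omega_I),
\]
and both inequalities follow. If neither weight is space-like, both lie in $-\cL$, by Lemma~\ref{lem:face} applied to the vector that Lemma~\ref{lem:perron} provides for $F=\cC$. The inequalities are then \eqref{eq:dual} and the reverse Cauchy--Schwarz inequality.

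Conversely, a Lorentzian root system does not have level $0$. In level at least $3$, we found two linearly independent weights in a Euclidean subspace, and they violate the second inequality.
\end{proof}

\begin{remark}
Irreducibility cannot be dropped from~(c). Let a Lorentzian root system split into non-empty orthogonal parts $\Delta'$ and $\Delta''$. One of them, say $\Delta'$, has a time-like span, since otherwise $\cB$ would be positive semidefinite. Then $V''=\Span(\Delta'')$ is Euclidean, and it is covered by the chambers of the finite reflection group of $\Delta''$. The fundamental one lies in $\cC^*$, so $V''\subseteq\cT$, and $\cT$ has no extreme ray.

Reducible root systems of level $2$ do exist: add to a root system of level~$1$ a new dimension, spanned by a simple root $\gamma$ orthogonal to the others. Part~(b) of Theorem~\ref{thm:main} covers them. Their space-like weights span the rays of $\pm\gamma$, and the packing consists of two opposite hemispheres.
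\end{remark}

\end{document}
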